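\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{crl}{Corollary}
\newtheorem{prp}{Proposition}
\newtheorem{lmm}{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}
\newtheorem{dfn}{Definition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\fB}{\mathfrak B}
\newcommand{\ord}{\mathrm{ord}_p\,}
\newcommand{\dR}{\mathrm{dR}}

\title{Kummer covers and the reciprocity law on period ring-valued Euler integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kashio attached to Fermat curves a beta function with values in a $p$-adic period ring.
At odd primes of bad reduction he proved a reciprocity law for it, up to roots of unity.
We extend this law from the beta integral to Euler integrals $\int f_1^{a_1}\cdots f_r^{a_r}\,\omega$ in any number of variables, as an exact identity and for every prime.
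The role of the $p$-adic beta function is played by the Laplace expansions at the critical points, which converge $p$-adically.
The law holds in good reduction under a non-degeneracy condition, for almost all exponents on any smooth closed subvariety of a torus, and for all $p$-adically large exponents of any function on any curve.
In each case it gives the Frobenius matrix on the de Rham cohomology of the Kummer cover.
\end{abstract}

\section{Introduction}

Our starting point is Kashio's refinement of the reciprocity law on cyclotomic units.
Fix a prime $p$, put $E=\overline{\Q}_p$, and let $W_p\subset\mathrm{Gal}(E/\Q_p)$ be the Weil group.
An element $\tau\in W_p$ acts on the period ring $B_{\rm cris}E$ by $\Phi_\tau=\varphi^{\deg\tau}\otimes\tau$, and on $\Q/\Z$ through its action on the group $\mu_\infty$ of roots of unity.
Let $\alpha=i/m$ and $\beta=j/m$ lie in $(0,1)$, and assume
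\begin{equation}\label{hyp}
p>2,\qquad p\mid m,\qquad p\nmid ij(i+j).
\end{equation}
The form $\eta=x^{i-1}y^{j-m}dx$ on the Fermat curve $F_m\colon x^m+y^m=1$ has period $B(\alpha,\beta)$ along a cycle $\gamma_0$ independent of $i,j$.
Kashio divides the corresponding $p$-adic period by a $p$-adic beta function, $\fB_0(\alpha,\beta)=B_p(\alpha,\beta)^{-1}\int_{p,\gamma_0}\eta$, and proves in \cite[\S7]{Ka1} that
\begin{equation}\label{kashio}
\Phi_\tau(\fB_0(\alpha,\beta))\equiv p^{\deg\tau/2}\,\fB_0(\tau\alpha,\tau\beta)\mod\mu_\infty .
\end{equation}
The proof rests on Coleman's computation of the Frobenius matrices of Fermat curves \cite{Co}.
The later versions in \cite{Ka2,Ka3} are also congruences modulo $\mu_\infty$, for odd $p$ and for periods with complex multiplication.

We show that (\ref{kashio}) is the first case of a law that needs no complex multiplication.
Let $f_1,\dots,f_r$ be units on a smooth affine variety $U$ of dimension $n$, and let $a\in\frac1m\Z^r$.
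The Euler integrals $\int f^a\omega$, where $f^a=\prod f_i^{a_i}$, are the periods of an eigenspace $H(a)$ in the cohomology of the Kummer cover $y_i^m=f_i$.
Near a non-degenerate critical point of $f^a$, write
$f^a\omega=e^{-u_1^2-\dots-u_n^2}\sum_J g_Ju^J\,du$.
Laplace's method attaches to this point the series
\begin{equation}\label{laplace}
L(f^a\omega)=\sum_{J}g_{2J}\,(\tfrac12)_{J_1}\cdots(\tfrac12)_{J_n},
\qquad (\alpha)_j=\alpha(\alpha+1)\cdots(\alpha+j-1).
\end{equation}
Over $\mathbb C$ this is only an asymptotic series. It converges $p$-adically when $a$ is $p$-adically large, and for the beta integral its sum is essentially $B_p(\alpha,\beta)$.
We therefore define the \emph{period ring-valued Euler integrals} as the entries of
\[
\fB=(\text{matrix of $p$-adic periods})\cdot(\text{matrix of Laplace series})^{-1}.
\]
Our main result (Theorem \ref{main}) is an exact identity for each entry, of the shape
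\begin{equation}\label{law}
\Phi_\tau(\fB(a))=\Gamma_\tau\cdot\fB(\tau a).
\end{equation}
The constant $\Gamma_\tau$ is explicit and depends only on $\tau$ and on the local model at the critical point.
At a non-degenerate point, after a normalization, its square is $\pm p^{n\deg\tau}$.
We prove (\ref{law}) for every prime $p$ in each of the following situations (Theorem \ref{exist}).
\begin{enumerate}
\item[(i)] $U$ and the $f_i$ have good reduction, $a\notin\Z_p^r$, and the critical points are non-degenerate modulo $p$ and occur in the expected number. For the beta integral, (\ref{hyp}) is this condition.
\item[(ii)] $U$ is any smooth closed subvariety of $\mathbb G_m^r$, with arbitrary reduction, and $a$ lies outside an exceptional set whose proportion tends to $0$ as $\ord m\to\infty$.
\item[(iii)] $f$ is any non-constant function on any curve, with arbitrary reduction and arbitrary critical points, and $|a|_p$ is large enough.
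\end{enumerate}

The paper is organized as follows.
In \S\ref{covers} we set up the Weil group action on Kummer covers.
In \S\ref{lap} we define the Laplace series, and in \S\ref{saddles} we construct enough of them to separate cohomology classes.
In \S\ref{frob} we evaluate the constants and compute the Frobenius matrices.
The reciprocity law is proved in \S\ref{rec}, where we also recover (\ref{kashio}) and treat Gauss's hypergeometric integral.

\begin{rmk}
Coleman's formula for Fermat curves is itself exact.
The idea of computing Frobenius on small affinoids with Artin--Schreier reduction is taken from \cite{CM,Co}.
Such affinoids are also central to the work of Lehr \cite{Le} and Matignon \cite{Ma} on $p$-cyclic covers of the line.
Our local models are covers defined by the $p$-adic logarithm, which Ramero \cite{Ra} used for an $\ell$-adic Fourier transform and its principle of stationary phase.
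The point of the present paper is to obtain the Frobenius matrix in a basis of algebraic differential forms, which the $\ell$-adic Galois action does not determine.
For $p\nmid m$, Kashio's law is already exact and Frobenius matrices of Euler integrals belong to Dwork's theory \cite{Dw,Ke}; we add nothing there.
\end{rmk}

\begin{rmk}
We do not obtain a law for all exponents, and some restriction is necessary.
Proposition \ref{sharp} gives a family with non-degenerate critical points in which the law with multiplier $p^{\deg\tau/2}$ holds on one side of an explicit threshold and is false on the other.
\end{rmk}

\section{Kummer covers and their $p$-adic periods}\label{covers}

Varieties, dagger spaces and power series are defined over finite extensions of $\Q_p$, which we enlarge freely, and cohomology is tensored up to $E$.
We normalize $|p|=1/p$ and fix $\pi\in E$ with $\pi^{p-1}=-p$.
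For $\tau\in W_p$ we write $\chi=\chi(\tau)\in\Z_p^\times$ for the value of the cyclotomic character.
Recall that $\tau\pi/\pi$ is the Teichm\"uller representative of $\chi \bmod p$.

\subsection*{The Weil group action}
Let $Z$ be a quasi-compact smooth dagger space, for instance a smooth projective variety.
Its Hyodo--Kato cohomology is a graded $\Q_p^{\rm ur}$-algebra with a bijective Frobenius $\varphi$ and a nilpotent monodromy operator $N$, and there is a natural isomorphism $H_{\rm HK}(Z)\otimes E\cong H_\dR(Z)$.
See \cite[Theorem 1.1]{CN1}, \cite{CN2} and \cite{BGV}, and \cite{Sh} for the comparison with the algebraic theory.
Thus $W_p$ acts semilinearly on $H_\dR(Z)$ by $\Phi_\tau=\varphi^{\deg\tau}\otimes\tau$.
We use the following known properties.
\begin{enumerate}
\item[(F1)] $\Phi_\tau$ and $N$ commute with all pull-backs. The map $\Phi_\tau$ respects cup products, and $N$ is an $E$-linear derivation.
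\item[(F2)] If $Z$ comes from a smooth affine weak formal scheme over $\Z_p$ with a Frobenius lift $F$, then $\Phi_\tau=(F^*)^{\deg\tau}\otimes\tau$ on $H_\dR(Z/\Q_p)\otimes E$.
\item[(F3)] If $Z$ is projective and $\gamma$ is a linear form on $H^n_{\text{\'et}}(Z,\Q_p)$, the comparison isomorphism \cite{Ts,Be} gives an $E$-linear map $\int_{p,\gamma}\colon H^n_\dR(Z)\to B_{\rm st}E$ commuting with $\Phi_\tau$ and $N$.
\end{enumerate}
If $Z$ is defined over $\overline\Q$, any Betti cycle gives such a $\gamma$.

\subsection*{Covers of polydiscs}
A \emph{polydisc} $\D$ is closed, centred at $0$, with radii in $p^\Q$, and carries its dagger structure.
So $\cO(\D)$ consists of the series converging on a strictly larger polydisc.
Let $\|\cdot\|$ be the supremum norm on $\D$.
Strict inequalities persist on slightly larger polydiscs, which gives two facts.
If $\|S\|<|\pi|$, then $e^S\in\cO(\D)^\times$.
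If $h\in\cO(\D)^\times$ and $h(0)=1$, then $\|h-1\|<1$, so $h^\kappa\in\cO(\D)^\times$ for all $\kappa\in\Z_p$.

A \emph{cover} of $\D$ is a connected finite \'etale Galois cover with a marked point above $0$.
We identify forms on a cover with their Taylor series at that point.
A series $g$ with $g^M\in\cO(\D)^\times$ for some $M\ge1$ is a function on every large enough cover.
The Galois group acts on $g$ by a character, and $g\,\Omega^\bullet(\D)$ is the corresponding eigenspace of the de Rham complex.
Its cohomology $H^*(\D,g)$ is therefore a direct summand of the cohomology of the cover.

This applies to $g=e^S$ for any $S\in\cO(\D)$ with $S(0)=0$, with $M$ a large power of $p$.
By (F1), $N$ preserves $H^*(\D,e^S)$, and $\Phi_\tau$ maps it onto $H^*(\D,e^{\chi S})$.
Neither map depends on the cover.

\subsection*{Kummer covers}
Let $U=X-D$ be affine of dimension $n$, where $X$ is smooth, projective and connected, and $D=\bigcup D_j$ has simple normal crossings.
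Let $f_1,\dots,f_r\in\cO(U)^\times$. For $b\in E^r$ put
\[
\omega_b=\sum_i b_i\,\frac{df_i}{f_i},\qquad l_j(b)=\mathrm{Res}_{D_j}\,\omega_b .
\]
Let $\rho$ be $(-1)^n$ times the Euler characteristic of $U$.
Let $Y\to U$ be the $\mu_m^r$-cover $y_i^m=f_i$.
For $a\in\frac1m\Z^r$ put $f^a=\prod y_i^{ma_i}$ and
\[
H(a)=f^a\Omega^n(U)/d\bigl(f^a\Omega^{n-1}(U)\bigr)\subset H^n_\dR(Y).
\]
This eigenspace depends only on $a \bmod\Z^r$.

We call $a$ \emph{non-resonant} if $l_j(a)\notin\Z$ for all $j$, and we only consider $H(a)$ for such $a$.
The local system defined by $f^a$ then has non-trivial monodromy around each $D_j$, so its cohomology equals its cohomology with compact support.
As $U$ is affine, both are concentrated in degree $n$, and $\dim H(a)=\rho$.

Let $\overline Y$ be an equivariant smooth projective compactification of $Y$ whose boundary has simple normal crossings.
The image of $H^n_c(Y)$ in $H^n(\overline Y)$ is the kernel of restriction to the boundary components \cite[8.2.7]{De}.
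So it is stable under $\Phi_\tau$ and $N$.
Its $a$-eigenspace maps isomorphically onto $H(a)$, and we identify the two.
We obtain
\[
\Phi_\tau\colon H(a)\xrightarrow{\ \sim\ }H(\tau a),\qquad N\colon H(a)\to H(a),\qquad
\int_{p,\gamma}\colon H(a)\to B_{\rm st}E .
\]
Note that $\tau a-\chi a\in\Z_p^r$.

\section{$p$-adic Laplace series}\label{lap}

An \emph{elementary phase} is one of the following polynomials $P$. Each comes with \emph{basic forms} $\xi$, and each basic form has an \emph{exponent} $\alpha$.
\begin{itemize}
\item $P=u^k$ with $k\ge2$. The basic forms are $\xi=u^{i-1}du$ for $0<i<k$, with $\alpha=i/k$.
\item $P=uv$. The only basic form is $\xi=du\wedge dv$, with $\alpha=1$. Here we put $k=2$.
\end{itemize}
Put $R(\alpha)=|\pi|$ if $\alpha\in\Z_p$, and $R(\alpha)=|\alpha|$ otherwise.
Let $\D_P(R)$ be the polydisc with all radii equal to $R^{1/k}$.
Let $\D_P$ be this polydisc for $R=\max R(\alpha)$, the maximum over the basic forms.
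Thus $R=|1/k|$ if $P=u^k$ with $p\mid k$, and $R=|\pi|$ in all other cases.

A \emph{phase} is a sum $P=P_1+\dots+P_t$ of elementary phases in disjoint sets of variables.
Put $\D_P=\prod\D_{P_l}$.
The basic forms of $P$ are the products $\xi=\xi_1\wedge\dots\wedge\xi_t$ of basic forms.
Let $\kappa\in\Z_p^\times$, and let $\eta$ be a form of top degree in $e^{-\kappa P}\Omega^\bullet(\D_P)$.
Let $g_J$ be the coefficient of the monomial form $P_1^{J_1}\cdots P_t^{J_t}\xi$ in $e^{\kappa P}\eta$. We put
\begin{equation}\label{bracket}
\langle\eta\rangle_{\xi,\kappa}=\sum_{J}g_J\prod_{l=1}^t(\alpha_l)_{J_l}\,\kappa^{-J_l},
\end{equation}
where $\alpha_l$ is the exponent of $\xi_l$.
For $P=\sum u_l^2$ and $\kappa=1$ this is (\ref{laplace}).

\begin{lmm}\label{reduce}
\begin{enumerate}
\item[\rm(i)] Let $P$ be elementary, let $\xi$ have exponent $\alpha$, and work on $\D_P(R)$ with $R\ge R(\alpha)$.
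Then {\rm(\ref{bracket})} converges, is continuous for the norm of any strictly larger polydisc, and vanishes on exact forms.
A form $\eta=g(P)e^{-\kappa P}\xi$ is cohomologous to $\langle\eta\rangle_{\xi,\kappa}\,e^{-\kappa P}\xi$.
\item[\rm(ii)] Let $P$ be a phase in $n$ variables.
The classes $[e^{-\kappa P}\xi]$ form a basis of $H^n(\D_P,e^{-\kappa P})$, and the $\langle\ \rangle_{\xi,\kappa}$ form the dual basis.
This remains true if the parameters $R$ are increased.
\end{enumerate}
\end{lmm}

\begin{proof}
For $\beta\in\alpha+\Z$ we have
\begin{equation}\label{poch}
|(\beta)_j|\le p\,(j+1)\,R(\alpha)^j .
\end{equation}
This is clear if $\alpha\notin\Z_p$, and follows from $|(\beta)_j|\le|j!|$ otherwise.
It gives convergence and continuity.

Let $\iota$ be contraction with $1/k$ times the Euler vector field. Then
\[
d(P^le^{-\kappa P}\iota\xi)=\bigl((\alpha+l)P^l-\kappa P^{l+1}\bigr)e^{-\kappa P}\xi .
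\]
The bracket kills these forms.
The differential of $e^{-\kappa P}$ times a monomial form is either a multiple of one of them or contains no term $P^le^{-\kappa P}\xi$.
So the bracket kills all exact forms.
Telescoping gives
\[
\bigl(P^j-(\alpha)_j\kappa^{-j}\bigr)e^{-\kappa P}\xi
=-d\Bigl(e^{-\kappa P}\sum_{l<j}(\alpha+l+1)_{j-l-1}\,\kappa^{l-j}P^l\,\iota\xi\Bigr).
\]
By (\ref{poch}), the polynomial in $P$ on the right has norm $O(jR'^j)$ on $\D_P(R')$ for any $R'\ge R$.
These identities can therefore be summed against the coefficients of $g$. This proves (i).

For (ii), first let $P$ be elementary. We check that the remaining monomials contribute exact forms.
If $P=u^k$, the forms $P^ju^{k-1}du$ are reduced as above with $\alpha=1$, and $e^{-\kappa P}dP$ is exact.
If $P=uv$ and $i\ne j$, then
\[
u^iv^je^{-\kappa P}du\wedge dv=(i-j)^{-1}d(u^iv^je^{-\kappa P}dP),
\]
and the denominators $i-j$ do not affect overconvergence.
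For a general phase, apply these continuous reductions to one set of variables at a time.
They show that the classes span.
The brackets kill exact forms and are dual to the classes, so the classes are independent.
\end{proof}

\begin{dfn}
A \emph{saddle} for $a$ consists of a phase $P$ in $n$ variables, a morphism $\delta\colon\D_P\to U$, and a point of $Y$ above $\delta(0)$, such that the Taylor series of $f^a$ at this point satisfies
\[
\delta^*f^a\in e^{-P}\cO(\D_P)^\times .
\]
We denote the saddle by $\delta$, and call it \emph{quadratic} if $P$ is a quadratic form.
\end{dfn}

Let $\kappa\in\Z_p^\times$ and $a'\in\frac1m\Z^r$ satisfy $a'-\kappa a\in\Z_p^r$.
Since units with constant term $1$ have $\Z_p$-powers, $\delta^*f^{a'}$ lies in $e^{-\kappa P}\cO(\D_P)^\times$.
So we may define the \emph{Laplace series}
\[
L_{\delta,\xi,\kappa}\colon H(a')\to E,\qquad L_{\delta,\xi,\kappa}(\omega)=\langle\delta^*\omega\rangle_{\xi,\kappa}.
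\]
A finite system of saddles for $a$ is \emph{complete} if the $L_{\delta,\xi,1}$ form a basis of the dual of $H(a)$.

\begin{lmm}\label{complete}
Consider a system of saddles with exactly $\rho$ pairs $(\delta,\xi)$.
Suppose that for each $\delta$ there are $x_1,\dots,x_n,\psi\in\cO(U)$ such that the $\delta^*x_l$ are the coordinates of $\D_P$, $\|\delta^*\psi-1\|<1$, and $\|\delta'^*\psi\|<1$ for the other saddles $\delta'$.
Then the system is complete.
\end{lmm}

\begin{proof}
Fix $(\delta,\xi)$ and write $\delta^*f^a=e^{-P}h$.
As $\nu\to\infty$, the functions $\psi_\nu=1-(1-\psi^\nu)^\nu$ tend to $1$ on $\delta$ and to $0$ on the other saddles, uniformly on slightly larger polydiscs.
Since $h$ is a unit, there are polynomials $g$ with $hg\,du_1\wedge\dots\wedge du_n$ arbitrarily close to $\xi$ on such a polydisc.
The Laplace series of the forms $f^a\psi_\nu\,g(x)\,dx_1\wedge\dots\wedge dx_n$ then approximate the basis vector of $E^\rho$ indexed by $(\delta,\xi)$.
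The image of $H(a)\to E^\rho$ is a linear subspace, hence closed.
So this map is surjective, and it is bijective by dimension.
\end{proof}

\section{Complete systems of saddles}\label{saddles}

\begin{thm}\label{exist}
Let $p$ be any prime.
\begin{enumerate}
\item[\rm(i)] Suppose that $U$ has a smooth affine model $\mathcal U$ over the ring of integers $\cO_K$ of a $p$-adic field, and that the $f_i$ are units on $\mathcal U$.
Let $a=p^{-e}b$ be non-resonant, with $e\ge1$ and $b\in\Z_p^r$.
If the reduction of $\omega_b$ has $\rho$ non-degenerate zeros, then $a$ has a complete system of quadratic saddles.
\item[\rm(ii)] Suppose that $(f_1,\dots,f_r)\colon U\to\mathbb G_m^r$ is a closed immersion.
There is a non-zero polynomial $\Delta$ in $r$ variables with the following property.
For each $\epsilon>0$ there is $e_0$ such that, whenever $p^{e_0}\mid m$, $b\in\Z^r$ and $|\Delta(b)|\ge\epsilon$, the vector $a=b/m$ is non-resonant and has a complete system of quadratic saddles.
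The proportion of classes in $\frac1m\Z^r/\Z^r$ having such a system tends to $1$ as $\ord m\to\infty$.
\item[\rm(iii)] Let $f$ be a non-constant function on a smooth projective curve, let $U$ be the complement of its zeros and poles, and let $r=1$.
Every $a\in\Q$ with $|a|$ large enough is non-resonant and has a complete system of saddles.
The system has one saddle of phase $u^k$ for each zero of $df/f$ of order $k-1$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By Hensel's lemma, each of the $\rho$ zeros lifts to a zero $c$ of $\omega_b$.
Choose $x_1,\dots,x_n\in\cO(\mathcal U)$ vanishing at $c$ and \'etale at its reduction.
They identify the residue class of $c$ with the open unit polydisc.
The series $F=\prod(f_i/f_i(c))^{b_i}$ lies in $\cO_K[[x]]$ and has no linear term.
Its quadratic part has unit Hessian determinant.
After an integral linear change of variables over a larger field, this quadratic part is $-P(x)$, where
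\[
P(x)=x_1x_2+x_3x_4+\cdots
\]
ends with $x_n^2$ if $n$ is odd.
For $p=2$ the Hessian is alternating modulo $2$, so $n$ is even.
In all cases, therefore, $\D_P$ has radii $|\pi|^{1/2}$.

Define $\delta$ by $x=p^{e/2}u$. Then
\begin{equation}\label{crit}
\|\delta^*F-1+p^eP\|<|p^e\pi|,\qquad \|P\|=|\pi| .
\end{equation}
We have $\|\log(1+y)-y\|<\|y\|$ for $0<\|y\|<|\pi|$.
So (\ref{crit}) gives $\|p^{-e}\log\delta^*F+P\|<|\pi|$, and $\delta$ is a saddle.
The Chinese remainder theorem on the special fibre provides the functions $\psi$ of Lemma \ref{complete}.

(ii) We first count critical points, as in \cite{Hu}.
No linear form $l_j$ is zero.
Otherwise all $f_i$ would be units at the generic point of $D_j$, contradicting the properness of $U\to\mathbb G_m^r$.
If all $l_j(b)\ne0$, the section $\omega_b$ of $\Omega^1_X(\log D)$ has no zero on $D$.
Its zero scheme is then proper and affine, hence finite, of length $\deg c_n(\Omega^1_X(\log D))=\rho$.

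The $df_i/f_i$ generate $\Omega^1_U$, so the pairs $(x,b)$ with $\omega_b(x)=0$ form a vector bundle of rank $r-n$ over $U$.
By generic smoothness, its projection to $\mathbb A^r$ is \'etale outside a hypersurface $\Delta=0$.
Take $\Delta$ divisible by all $l_j$.
Then $\omega_b$ has $\rho$ non-degenerate zeros whenever $\Delta(b)\ne0$.

The set $\{b\in\Z_p^r:|\Delta(b)|\ge\epsilon\}$ is compact, so it suffices to find $e_0$ for $b$ near one of its points $b_0$.
Let $c$ be a zero of $\omega_{b_0}$, with local parameters $x_1,\dots,x_n\in\cO(U)$.
Put $S_b(x)=\sum b_i\log(f_i/f_i(c))$.
The implicit function theorem gives a point $c(b)$ and an invertible matrix $A(b)$, analytic in $b$ near $b_0$, with $c(b_0)=0$ and
\[
S_b(c(b)+A(b)v)-S_b(c(b))=-\sum v_l^2+T(b,v).
\]
Here $T$ is analytic near $(b_0,0)$ and has order at least $3$ in $v$.
Take $P=\sum u_l^2$ and $v=\sqrt m\,u$.
On $\D_P$ we have $\|m^{-1}T(b,\sqrt m\,u)\|=O(|m|^{1/2})$, uniformly in $b$.
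This gives a saddle for $b/m$ once $|m|$ is small.

Let $\psi\in\cO(U)$ equal $1$ at $c$ and $0$ at the other zeros of $\omega_{b_0}$.
For $b$ near $b_0$ and $|m|$ small, $\psi$ satisfies the condition of Lemma \ref{complete}, and $|l_j(b/m)|>1$ for all $j$.
Finally, $\{b\in\Z_p^r:|\Delta(b)|<\epsilon\}$ is a union of cosets modulo a power of $p$, and its measure tends to $0$ with $\epsilon$.
This proves the last assertion.

(iii) At a zero $c$ of $df/f$ of order $k-1$, choose a local parameter $x\in\cO(U)$ with $\log(f/f(c))=-x^k+O(x^{k+1})$.
Put $x=a^{-1/k}u$.
On $\D_{u^k}$ we have $\|a\log(f/f(c))+u^k\|=O(|a|^{-1/k})$, so we get a saddle for large $|a|$.
The form $df/f$ has $\rho$ zeros counted with multiplicity, and the residues of $\omega_a$ are non-zero integer multiples of $a$.
We conclude by Lemma \ref{complete}, as in (ii).
\end{proof}

\section{The Frobenius matrices of Kummer covers}\label{frob}

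Let $P$ be elementary and let $\xi$ be a basic form of exponent $\alpha$.
Let $\tau\xi$ be the basic form of exponent $\tau\alpha\in(0,1]$.
For $P=u^k$, the basis of Lemma \ref{reduce} consists of eigenvectors for $u\mapsto\zeta u$, $\zeta\in\mu_k$, with distinct characters.
For $P=uv$ it has one element.
Since $N$ is nilpotent, (F1) gives
\begin{equation}\label{defgamma}
\Phi_\tau[e^{-P}\xi]=\Gamma_\tau(\alpha)\,[e^{-\chi P}\,\tau\xi],\qquad N[e^{-P}\xi]=0,
\end{equation}
with $\Gamma_\tau(\alpha)\in E^\times$.
This constant is unchanged if we increase $R$ or pull back by $u\mapsto u^l$.
So it depends only on $\tau$ and $\alpha$.
For a basic form $\xi=\xi_1\wedge\dots\wedge\xi_t$ of a general phase, put
\[
\tau\xi=\tau\xi_1\wedge\dots\wedge\tau\xi_t,\qquad \Gamma_\tau(\xi)=\prod_l\Gamma_\tau(\alpha_l).
\]

\begin{thm}\label{matrix}
Let $\delta$ be a saddle for $a$ and let $\xi$ be a basic form of its phase. For all $\omega\in H(a)$ and $\tau\in W_p$,
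\[
L_{\delta,\tau\xi,\chi}(\Phi_\tau\omega)=\Gamma_\tau(\xi)\,\tau\bigl(L_{\delta,\xi,1}(\omega)\bigr),
\qquad L_{\delta,\xi,1}(N\omega)=0 .
\]
For a complete system, the $L_{\delta,\xi,\chi}$ therefore form a basis of the dual of $H(\tau a)$, and $N=0$ on $H(a)$.
\end{thm}

\begin{proof}
On a large enough cover of $\D_P$, the map $\delta$ lifts to a morphism $\tilde\delta$ into $Y\subset\overline Y$ that sends the marked point to the chosen one.
By Lemma \ref{reduce},
\[
\tilde\delta^*\omega=\sum_\xi L_{\delta,\xi,1}(\omega)\,[e^{-P}\xi],\qquad
\tilde\delta^*\Phi_\tau\omega=\sum_\xi L_{\delta,\xi,\chi}(\Phi_\tau\omega)\,[e^{-\chi P}\xi].
\]
After enlarging the cover, $[e^{-P}\xi]$ is the cup product of the pull-backs of the classes $[e^{-P_l}\xi_l]$.
By (F1) and (\ref{defgamma}), $\Phi_\tau$ sends it to $\Gamma_\tau(\xi)[e^{-\chi P}\tau\xi]$, and $N$ kills it.
Apply $\Phi_\tau$ and $N$ to the first equation, commute them with $\tilde\delta^*$, and compare coefficients.
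\end{proof}

It remains to evaluate the constants.
The elements of non-negative degree generate $W_p$, so we take $d=\deg\tau\ge0$ and put $q=p^d$.
For a series $g$, let $g^\tau$ be obtained by applying $\tau$ to its coefficients.
We use Dwork's series $\theta(y)=\exp(\pi(y-y^p))$, which is an overconvergent unit on the unit disc.
We also use the Artin--Hasse series $\mathrm{AH}(y)=\exp(\sum_{j\ge0} y^{p^j}/p^j)\in\Z_p[[y]]$.

\begin{lmm}\label{dwork}
Let $\cE$ be $\exp(\pi P(z))$ for an elementary phase $P$, or, if $p=2$, the series $\cE_2=\exp((\sqrt{-1}-1)z-z^2)$.
Let $\D$ be the unit polydisc and let $\eta\in\cE\,\Omega^\bullet(\D)$ have top degree.
Then the pull-back of $\eta^\tau$ by $z\mapsto z^q$ lies in $\cE^\chi\Omega^\bullet(\D)$ and represents $\Phi_\tau[\eta]$.
\end{lmm}

\begin{proof}
In the first case $\cE=\theta(y)$ on the cover $y-y^p=P(z)$.
In the second case we use, as in \cite{Ms}, the series
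\[
\theta_1(y)=\frac{\cE_2(y)}{\cE_2(y^2)}
=\mathrm{AH}\bigl((\sqrt{-1}-1)y\bigr)\,\theta(y^4)^{-1}\exp\Bigl(-\sum_{j\ge4}2^{2^{j-1}-j}y^{2^j}\Bigr).
\]
The right side shows that $\theta_1$ is an overconvergent unit.
Comparing logarithms, we find $\cE_2(z)=\theta_1(y)\theta(y_1)$ on the cover $y-y^2=z$, $y_1-y_1^2=y^4-y^3$.

In both cases the equations define a finite \'etale cover of weak formal affine space over $\Z_p$.
The Frobenius lift $z\mapsto z^p$ extends uniquely to it, and the extension fixes the origin.
So it acts on Taylor series by substitution, and (F2) gives the formula for $\Phi_\tau$.

Finally, $\cE(z)/\cE(z^p)$ equals $\theta(P(z))$ or $\theta_1(z)$, so it is a unit of $\cO(\D)$.
So is $\cE^\tau/\cE^\chi$.
In the first case this holds because $\tau\pi/\pi\equiv\chi \bmod p$.
In the second it holds because $\cE_2^4$ is a unit, and the product of $\cE_2$ with its conjugate is $\theta(-z)^{-1}$.
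\end{proof}

For exponents $\alpha=i/k\notin\Z_p$ we need more notation. Choose $\cE,\lambda,x_0$ from the table
\[
\begin{array}{c|ccc}
 &\cE&\lambda^2&\alpha-x_0\\ \hline
p\ge5&\exp(\pi z^2)&-2\pi/\alpha&0\\
p=3&\exp(\pi z^2)&-2\pi/\alpha&\alpha^{1/3}\\
p=2&\cE_2&2/\alpha&(\sqrt{-1}-1+1/\alpha)/\lambda
\end{array}
\]
Then $|x_0|=|\alpha|$. Choose $u_0,w_0\in E$ with $u_0^k=x_0$, $|w_0-1|<1$ and $\log w_0=-x_0$, and put
\[
\Theta_{i,\kappa}(z)=\lambda\,u_0^i\,w_0^\kappa\,(1+\lambda z)^{i/k-1}e^{-\kappa x_0\lambda z}.
\]
On the unit disc, define a linear form $M_\kappa$ on $\cE^\kappa\cO(\D)$ by
\[
\sum_jM_\kappa(z^j\cE^\kappa)\frac{t^j}{j!}=
\begin{cases}
\exp\bigl(-t^2/(4\kappa\pi)\bigr)&(p>2),\\
\exp\bigl((\sqrt{-1}-1)t/2+t^2/(4\kappa)\bigr)&(p=2).
\end{cases}
\]
These moments are $O(j)$.
For $p>2$ this follows from (\ref{poch}).
For $p=2$ it holds because the generating series at $2t$ is $\cE_2(t)\exp((1+\kappa^{-1})t^2)$, and this is integral since $\cE_2(t)=\mathrm{AH}(\sqrt{-1}\,t)/\mathrm{AH}(t)$.
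So $M_\kappa$ is well defined and continuous.
The first order differential equation of the generating series says that $M_\kappa$ kills derivatives.

\begin{prp}\label{constants}
\begin{enumerate}
\item[\rm(i)] For every $\tau\in W_p$,
\[
\Gamma_\tau(1)=p^{\deg\tau}\chi,\qquad
\Gamma_\tau(\tfrac12)^2=p^{\deg\tau}\chi\cdot\frac{\tau(\sqrt{-1})}{\sqrt{-1}} .
\]
\item[\rm(ii)] Let $\alpha=i/k\in\Z_p\cap(0,1)$ and $\lambda^k=-\pi$.
Let $\alpha_l$ be the fractional part of $p^l\alpha$, and let $\Gamma_p$ be Morita's gamma function. Then
\[
\Gamma_\tau(\alpha)=\frac{\tau(\lambda)^i}{\lambda^{k\alpha_d}}
\Bigl(\frac{\chi\pi}{\tau\pi}\Bigr)^{\alpha_d}
\prod_{l=1}^d\frac{p}{(\tau\pi)^{p\alpha_{l-1}-\alpha_l}\,\Gamma_p(\alpha_l)} .
\]
\item[\rm(iii)] Let $\alpha=i/k\notin\Z_p$ and $\tau\alpha=i'/k$. Then
\[
\Gamma_\tau(\alpha)=\frac{M_\chi\bigl(qz^{q-1}\,\Theta_{i,1}^\tau(z^q)\bigr)}{M_\chi(\Theta_{i',\chi})}.
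\]
\end{enumerate}
\end{prp}

\begin{proof}
We begin with Dwork's calculation of $\Gamma_p$ (see \cite{Bo,Dw}).
For $g=\sum g_jx^j$ overconvergent on the unit disc and $\beta\in\Z_p$, put $I_\beta(g)=\sum g_j(\beta)_j(-\pi)^{-j}$.
We claim that for $\alpha\in\Z_p$, an integer $0\le s<p$, and $\beta=p\alpha-s$,
\begin{equation}\label{boy}
I_\beta\bigl(p\,x^s/\theta(x)\bigr)=\frac{p}{\pi^s\,\Gamma_p(\beta)} .
\end{equation}
By continuity we may assume that $\alpha$ is a positive integer.
Since $I_1(g'+\pi g)=\pi g(0)$, the number $I_1(g)/\pi$ is the value at $0$ of the primitive of $ge^{\pi x}dx$ in $e^{\pi x}\cO(\D)$.
Substituting $x^p$ for $x$ in the primitive of $x^{\alpha-1}e^{\pi x}dx$ gives $I_1(p\,x^{p\alpha-1}/\theta)=I_1(x^{\alpha-1})$.
Dividing by $I_1(x^{\beta-1})$, we see that the left side of (\ref{boy}) is $(-\pi)^{\beta-\alpha}(\alpha-1)!/(\beta-1)!$.
The claim follows from $\Gamma_p(\beta)=(-1)^\beta(\beta-1)!/\bigl(p^{\alpha-1}(\alpha-1)!\bigr)$.

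Now let $\xi$ have exponent $\alpha\in\Z_p$, and let $\lambda^k=-\pi$.
By Lemma \ref{reduce}(i) we may compute $\Gamma_\tau(\alpha)$ on $\D_P(|\pi|)$.
Writing each variable as $\lambda$ times a new one turns $e^{-P}$ into $e^{\pi P(z)}$, so Lemma \ref{dwork} applies.
By (\ref{boy}), the substitution $z\mapsto z^p$ acts as follows:
\begin{align*}
\Bigl[e^{\pi z^k}z^{k\alpha_{l-1}}\frac{dz}z\Bigr]&\longmapsto
\frac{p}{\pi^{p\alpha_{l-1}-\alpha_l}\,\Gamma_p(\alpha_l)}\Bigl[e^{\pi z^k}z^{k\alpha_l}\frac{dz}z\Bigr],\\
[e^{\pi z_1z_2}dz_1\wedge dz_2]&\longmapsto p\,[e^{\pi z_1z_2}dz_1\wedge dz_2].
\end{align*}
The second line is the case $\alpha=\beta=1$.
Apply these rules $d$ times, with $\tau\pi$ in place of $\pi$, and return to the original variables.
The result is a multiple of $[e^{-\kappa P}\tau\xi]$ with $\kappa=\tau\pi/\pi$.
By Lemma \ref{reduce}(i) and the binomial series,
\[
[e^{-\kappa P}\tau\xi]=(\chi/\kappa)^{\tau\alpha}\,[e^{-\chi P}\tau\xi].
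\]
This proves (ii), and the formula for $\Gamma_\tau(1)$ when $\deg\tau\ge0$.

Rescaling $u$ by $\Z_p^\times$ in the phase $uv$ shows that $\Gamma_{\sigma\tau}(1)=\Gamma_\sigma(1)\,\sigma(\Gamma_\tau(1))$.
So that formula holds for all $\tau$.
The substitution $u_1=(u+v)/2$, $u_2=(u-v)/(2\sqrt{-1})$ gives $u_1^2+u_2^2=uv$ and $du_1\wedge du_2=\frac{\sqrt{-1}}2\,du\wedge dv$.
Taking $R$ large for $u_1,u_2$ and using (F1), we get $\sqrt{-1}\,\Gamma_\tau(\frac12)^2=\tau(\sqrt{-1})\,\Gamma_\tau(1)$.
This proves (i).

For (iii), we first show that $G=(1+\lambda z)^\alpha e^{-x_0\lambda z}$ lies in $\cE\,\cO(\D)^\times$.
For $l\ge3$, the coefficient of $z^l$ in $\log G$ has absolute value $|\pi\lambda^{l-2}/l|$.
We have $\ord\lambda>\frac12$ for odd $p$, and $\ord\lambda\ge1$ for $p=2$.
So this value is less than $|\pi|$, except possibly when $(p,l)$ is $(3,3)$ or $(2,4)$.
This settles $p\ge5$.
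For $p=3$, the remaining factor of $G/\cE$ is $\exp(y+y^3/3)$ with $y=\alpha^{1/3}\lambda z$.
It equals $\mathrm{AH}(y)\exp(-\sum_{j\ge2}y^{3^j}/3^j)$, which is a unit because $\mathrm{ord}_3(\alpha^{1/3}\lambda)\ge\frac5{12}$.
For $p=2$, the remaining factor is the unit $\exp((z-z^4)/\alpha)=(\theta(z)\theta(z^2))^{-1/(2\alpha)}$.
Since $\tau\alpha-\chi\alpha\in\Z_p$, we conclude that
\[
\Theta_{i,1}\in\cE\,\cO(\D)^\times,\qquad\Theta_{i',\chi}\in\cE^\chi\cO(\D)^\times .
\]

The formula $u=u_0(1+\lambda z)^{1/k}$ maps a cover of $\D$ to $\D_{u^k}$.
Lift this map to the cover defined by $w=e^{-u^k}$.
The value of $w$ at the marked point is a possible choice of $w_0$.
Other choices differ by a $p$-power root of unity, which does not change the quotient in (iii).
The forms $e^{-P}\xi$ and $e^{-\chi P}\tau\xi$ pull back to $\Theta_{i,1}\,dz/k$ and $\Theta_{i',\chi}\,dz/k$.
Pull back (\ref{defgamma}), use Lemma \ref{dwork}, and apply $M_\chi$.
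This gives (iii), provided the denominator is not zero.

By Lemma \ref{reduce}(i), $M_\chi(g\,\Theta_{i',\chi})$ is a multiple of the denominator for every polynomial $g$ in $u^k=x_0(1+\lambda z)$.
If the denominator vanished, $M_\chi$ would vanish identically by continuity.
But $M_\chi(\cE^\chi)=1$.
\end{proof}

\section{A reciprocity law on $B_{\rm cris}E$-valued Euler integrals}\label{rec}

Fix a complete system of saddles for $a$, and a linear form $\gamma$ on $H^n_{\text{\'et}}(\overline Y,\Q_p)$.

\begin{dfn}
Let $(a',\kappa)=(\tau a,\chi(\tau))$ for some $\tau\in W_p$.
The \emph{period ring-valued Euler integrals} $\fB_{\delta,\xi}(a',\kappa)$ are defined by
\begin{equation}\label{defB}
\int_{p,\gamma}\omega=\sum_{\delta,\xi}\fB_{\delta,\xi}(a',\kappa)\,L_{\delta,\xi,\kappa}(\omega)
\qquad(\omega\in H(a')).
\end{equation}
They exist and are unique by Theorem \ref{matrix}.
\end{dfn}

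Since the comparison map is an isomorphism, these values form a matrix of rank $\rho$ as $\gamma$ varies.

\begin{thm}\label{main}
Let $p$ be any prime. Let $a$ be non-resonant with a complete system of saddles, for instance in any of the three cases of Theorem {\rm\ref{exist}}.
Then $\fB_{\delta,\xi}(a,1)\in B_{\rm cris}E$, and for all $\tau\in W_p$,
\[
\Phi_\tau\bigl(\fB_{\delta,\xi}(a,1)\bigr)=\Gamma_\tau(\xi)\,\fB_{\delta,\tau\xi}(\tau a,\chi).
\]
If $\delta$ is quadratic and $\xi$ is its unique basic form, put $\fB^\natural_\delta(a',\kappa)=\kappa^{n/2}\fB_{\delta,\xi}(a',\kappa)$, for any choice of square roots with $1^{1/2}=1$. Then
\[
\Phi_\tau\bigl(\fB^\natural_\delta(a,1)\bigr)=\varepsilon\,p^{n\deg\tau/2}\,\fB^\natural_\delta(\tau a,\chi),
\qquad \varepsilon=\frac{\Gamma_\tau(\xi)}{p^{n\deg\tau/2}\chi^{n/2}}\in\mu_4 .
\]
In case {\rm(i)} of Theorem {\rm\ref{exist}} with $n$ even, the saddles constructed there have $\varepsilon=1$.
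\end{thm}

\begin{proof}
By Theorem \ref{matrix}, $N=0$ on $H(a)$.
So by (F3) the periods lie in $(B_{\rm st}E)^{N=0}=B_{\rm cris}E$, and so do the $\fB_{\delta,\xi}(a,1)$.
For $\omega\in H(a)$, property (F3), equation (\ref{defB}) and Theorem \ref{matrix} give
\begin{align*}
\sum_{\delta,\xi}\Phi_\tau\bigl(\fB_{\delta,\xi}(a,1)\bigr)\,\tau\bigl(L_{\delta,\xi,1}(\omega)\bigr)
&=\int_{p,\gamma}\Phi_\tau\omega\\
&=\sum_{\delta,\xi}\fB_{\delta,\tau\xi}(\tau a,\chi)\,\Gamma_\tau(\xi)\,\tau\bigl(L_{\delta,\xi,1}(\omega)\bigr).
\end{align*}
Let $\omega$ run through the basis dual to the $L_{\delta,\xi,1}$. This proves the first formula.
The statements on quadratic saddles follow from Proposition \ref{constants}(i).
\end{proof}

We now compare this with Kashio's law.
His $B_p$ is a quotient of three values of a unit-valued gamma function on $\Q_p-\Z_p$.
By its construction in \cite[\S4]{Ka1}, the logarithm of that function is Diamond's function \cite{Di}
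\begin{equation}\label{diamond}
G_p(z)=(z-\tfrac12)\log_pz-z+\sum_{\nu\ge1}\frac{B_{\nu+1}}{\nu(\nu+1)}z^{-\nu},
\end{equation}
where the $B_\nu$ are the Bernoulli numbers. It satisfies $G_p(z+1)=G_p(z)+\log_pz$.

\begin{crl}\label{beta}
Assume {\rm(\ref{hyp})} and put $e=\ord m$.
Let $U=\mathbb P^1-\{0,1,\infty\}$, $f=(x,1-x)$ and $a=(\alpha,\beta)$.
Then Theorem {\rm\ref{exist}(i)} gives a single saddle $\delta$.
For $(\alpha',\beta')\in\frac1m\Z^2$ congruent to $\kappa a$ modulo $\Z_p^2$,
\[
L_{\delta,du,\kappa}\bigl(x^{\alpha'-1}(1-x)^{\beta'-1}dx\bigr)\equiv\sqrt{2\kappa p^e}\;B_p(\alpha',\beta')\mod\mu_\infty .
\]
Consequently {\rm(\ref{kashio})} is the reduction modulo $\mu_\infty$ of a special case of Theorem {\rm\ref{main}}.
\end{crl}

\begin{proof}
Here $\rho=1$. The zero $c=\alpha/(\alpha+\beta)$ of $\omega_{p^ea}$ is non-degenerate modulo $p$.
The saddle is $x=c+\lambda u$ with $\lambda^2=2\alpha\beta/(\alpha+\beta)^3$.
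On $\kappa a+\Z_p^2$ define the continuous function
\[
J(\alpha',\beta')=\Bigl\langle\Bigl(\frac xc\Bigr)^{\alpha'-1}\Bigl(\frac{1-x}{1-c}\Bigr)^{\beta'-1}du\Bigr\rangle_{du,\kappa}.
\]
The Laplace series in question is $L=\lambda\,c^{\alpha'-1}(1-c)^{\beta'-1}J(\alpha',\beta')$.

We first evaluate $J(\kappa a)$.
The series $T=u^2+\alpha\log\frac xc+\beta\log\frac{1-x}{1-c}$ has order at least $3$, and $\|T\|<|\pi|$ by the proof of Theorem \ref{exist}(i).
Expand $e^{\kappa T}$ and collect powers of $\kappa$.
This gives $J(\kappa a)=\Lambda(1/\kappa)$, where $\Lambda(t)\in1+t\,\Q[[t]]$ converges for $|t|\le1$.
Formally, $\Lambda$ is the normalized Laplace expansion of the real integral $B(\alpha/t,\beta/t)$ as $t\to0$.
By Stirling's formula, $\Lambda=\exp\sigma$ as formal series, where
\[
\sigma(t)=\sum_{\nu\ge1}\frac{B_{\nu+1}}{\nu(\nu+1)}\bigl(\alpha^{-\nu}+\beta^{-\nu}-(\alpha+\beta)^{-\nu}\bigr)t^\nu .
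\]
The series $\sigma$ converges for $|t|\le1$, and $\Lambda'=\sigma'\Lambda$.
So $\Lambda$ has no zero there. Hence $|\Lambda-1|<1$ and $\log_p\Lambda=\sigma$.

The bracket kills $d(x^{\alpha'}(1-x)^{\beta'})$. This gives
\[
c\,J(\alpha'+1,\beta')=\frac{\alpha'}{\alpha'+\beta'}\,J(\alpha',\beta'),
\]
and similarly in $\beta'$. By continuity, $|J|=1$ everywhere, and
\[
\alpha'\log_pc+\beta'\log_p(1-c)+\log_pJ(\alpha',\beta')-\log_pB_p(\alpha',\beta')
\]
is constant on $\kappa a+\Z_p^2$.
Evaluating at $\kappa a$ with (\ref{diamond}) shows that the constant is $\frac12\log_p\frac{\kappa\alpha\beta}{\alpha+\beta}$.
We also have $\lambda^2/(c(1-c))^2=2(\alpha+\beta)/(\alpha\beta)$.
So $L/B_p(\alpha',\beta')$ has the same logarithm and the same absolute value as $\sqrt{2\kappa p^e}$.
This proves the congruence.

Finally, the form in the statement pulls back to $m\eta$ on $\overline Y=F_m$.
So for $\gamma=\gamma_0$ we have $\fB^\natural_\delta\equiv m(2p^e)^{-1/2}\fB_0$ modulo $\mu_\infty$.
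\end{proof}

The next case is Gauss's hypergeometric integral. It has rank two and depends on a parameter $t$, which may be ramified over $\Q_p$.

\begin{crl}
Let $p$ be odd and let $t\in E$ satisfy $|t|=|t-1|=1$.
Let $U=\mathbb P^1-\{0,1,t,\infty\}$, $f=(x,x-1,x-t)$ and $a=p^{-e}b$, with $e\ge1$ and $b\in\Z_{(p)}^3$.
Put $b_0=b_1+b_2+b_3$, and suppose that
\[
b_0b_1b_2b_3\Bigl(\bigl(b_1+b_3+(b_1+b_2)t\bigr)^2-4b_0b_1t\Bigr)
\]
is a unit.
Then $a$ has a complete system of two saddles of phase $u^2$, and Theorem {\rm\ref{main}} holds with multiplier $\Gamma_\tau(\frac12)$.
Choose bases of $H(a)$ and $H(\tau a)$.
Let $L(a,1)$ and $L(\tau a,\chi)$ be their matrices of Laplace series, with rows indexed by the saddles.
Then the matrix of $\Phi_\tau$ is
\[
\Gamma_\tau(\tfrac12)\;L(\tau a,\chi)^{-1}\,\tau\bigl(L(a,1)\bigr).
\]
\end{crl}

\begin{proof}
Here $\rho=2$, and the numerator of $\omega_b$ is $b_0x^2-(b_1+b_3+(b_1+b_2)t)x+b_1t$.
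By hypothesis $a$ is non-resonant, and the reduction of this polynomial has two distinct roots outside $\{0,1,t\}$.
Apply Theorems \ref{exist}(i) and \ref{matrix}.
\end{proof}

We end by showing that non-degeneracy of the critical points in characteristic zero is not enough for the law with multiplier $p^{\deg\tau/2}$.

\begin{prp}\label{sharp}
Let $p\equiv1\bmod3$ and $0<|t|<1$. Let $f=1+tx-x^3$, $U=\mathbb A^1-\{f=0\}$ and $a=p^{-e}$ with $e\ge1$.
\begin{enumerate}
\item[\rm(i)] If $|t|^3>|p^e\pi|^2$, then $a$ has a complete system of quadratic saddles.
\item[\rm(ii)] If $|t|^3<|p^e\pi|^2$, then a single saddle of phase $u^3$ is complete.
For $\deg\tau=1$ and $\chi(\tau)=1$, no non-zero $v\in H(a)$ satisfies $\Phi_\tau v=Cv$ with $\ord C=\frac12$.
In particular, $a$ has no complete system of quadratic saddles.
\end{enumerate}
\end{prp}

\begin{proof}
Here $\rho=2$ and $a$ is non-resonant.
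The critical points $c=\pm\sqrt{t/3}$ are non-degenerate, and $f(c+y)=f(c)-3cy^2-y^3$.

In case (i), put $y=\lambda u$ with $\lambda^2=p^ef(c)/(3c)$.
On $\D_{u^2}$ we have $\|y\|^2=|p^e\pi/c|<|c|^2$.
So (\ref{crit}) holds for $F=f/f(c)$, and we obtain a saddle.
Lemma \ref{complete} applies with $\psi=(x+c)/(2c)$.

In case (ii), put $x=p^{e/3}u$.
On $\D_{u^3}$ we have $\|tx\|<|p^e\pi|$.
So (\ref{crit}) holds for $F=f$ and $P=u^3$, and Lemma \ref{complete} applies with $\psi=1$.
The given $\tau$ fixes $a$, $\frac13$ and $\frac23$.
By Theorem \ref{matrix}, $H(a)$ has a basis $v_1,v_2$ with $\Phi_\tau v_i=\Gamma_\tau(\frac i3)v_i$.
By Proposition \ref{constants}(ii), $\ord\Gamma_\tau(\frac i3)=1-\frac i3$.
So for every $v\ne0$, the sequence $\|\Phi_\tau^lv\|^{1/l}$ tends to $|p|^{1/3}$ or $|p|^{2/3}$.
This excludes $\ord C=\frac12$.
A complete system of quadratic saddles would give such a $v$, by Theorem \ref{matrix} and Proposition \ref{constants}(i).
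\end{proof}

\end{document}
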